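\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{\LARGE\bf Convergence Rate and Cutoff\\ for Quantum Clique Gossiping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how fast random quantum clique gossiping symmetrizes the entire state of a network. Each step of the algorithm averages the state of $n$ qubits over the powers of a random $k$-cycle. We first show that the mean-square rate of the network state is exactly $(n-k)/(n-1)$ for all $n\geq5$ and $2\leq k\leq n-2$, and that this formula fails for larger $k$. Our main result concerns the trace distance. For every $2\leq k\leq n$, its worst-case expectation falls from nearly one to nearly zero at time
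\[
\max\Big\{\frac{n\log n}{k-1},\ \frac{n\log 2}{\log k}\Big\}+\mathcal O(n/k).
\]
Cliques therefore give a linear acceleration up to size of order $\log n\log\log n$, and only a logarithmic one afterwards. Past that size, no schedule is asymptotically faster than the random one. Entanglement inside the network does not increase the time, whereas entanglement with an outside system doubles the second term. For $k\leq\log n$, the channel averaged over schedules converges in diamond norm in half the time. All results extend to nodes of any fixed dimension.
\end{abstract}

\section{Introduction}

Quantum consensus algorithms drive a network of quantum systems to a permutation-invariant state by local operations \cite{MST,SDPJ}. With pairwise interactions their spectral gap is well understood. By the theorem of Caputo, Liggett and Richthammer \cite{CLR} it equals the gap of the underlying classical graph, a fact that Jafarizadeh used to optimize the interaction weights \cite{Jaf}.

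Li, Li, Wu and Qi \cite{LLWQ} introduced multi-party interactions through a quantum version of clique gossiping \cite{LLAS}. For uniformly random cliques of size $k$ among $n$ qubits, they proved that the reduced states converge in mean square at rate $(n-k)/(n-1)$. For the network state they identified the limit and expressed the rate as an eigenvalue of a $4^n\times4^n$ matrix. They did not evaluate this eigenvalue, and their simulations suggested that it is not monotone in $k$. They left open how cliques affect the state of the whole network, where entanglement is present.

Two bodies of classical work are close to this question. The first concerns conjugation-invariant walks on the symmetric group, starting with Diaconis and Shahshahani \cite{DS81,DS87}. It includes the mixing of random $k$-cycles \cite{BSZ,Hough} and the determination of largest character ratios \cite{PP,LXZ}. These mixing results concern distributions averaged over all choices of cycles, whereas the state in \cite{LLWQ} depends on the schedule actually drawn. The second concerns repeated averages \cite{CDSZ,CQS}. There the schedule is retained and an abrupt convergence, or \emph{cutoff}, is proved at an entropic time. That process has one number per node and corresponds to the reduced states.

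This paper answers the question of \cite{LLWQ} for the random algorithm. We evaluate the mean-square rate for $k\leq n-2$ and show that it decreases strictly up to $k=n-1$. The rate alone does not tell when the network becomes indistinguishable from its limit, because the Hilbert--Schmidt and trace norms can differ by a factor exponential in $n$. Our main theorem finds that time, up to $\mathcal O(n/k)$ steps, for every clique size and for arbitrarily entangled inputs. The key step is a bound, valid for every initial state, on the weight that it can place in the slowly decaying representations.

\section{Main Results}

\subsection{Open Quantum Networks}

Each of $n$ nodes holds a system of dimension $d\geq2$, so the network space is $\mathcal H=(\mathbb C^d)^{\otimes n}$. We fix $d$ and assume $n>d^2$ throughout. For qubits this is the assumption $n\geq5$ of \cite[Theorem 4]{LLWQ}. The network may be entangled with a finite-dimensional reference system $\mathcal R$ on which the algorithm does not act. We treat two settings together by writing
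\[
q=d\quad\text{without a reference system},\qquad q=d^2\quad\text{with an arbitrary one}.
\]

Let $U_\pi$, $\pi\in S_n$, be the unitary representation that permutes the nodes. A \emph{schedule} is a sequence $\bm\pi(0),\bm\pi(1),\dots$ of $k$-cycles, where $2\leq k\leq n$. The algorithm of \cite{LLWQ} is
\begin{equation}\label{alg}
\rho(t+1)=\mathsf M_t\rho(t):=\frac1k\sum_{\tau=1}^kU_{\bm\pi(t)}^{\tau}\,\rho(t)\,U_{\bm\pi(t)}^{-\tau},
\end{equation}
and its target is the symmetrized state
\[
\bar\rho=\frac1{n!}\sum_{\pi\in S_n}U_\pi\rho(0)U_\pi^\dag .
\]
We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. The trace distance $\frac12\|\rho(t)-\bar\rho\|_1$ is the largest difference between the probabilities that the two states give to a measurement outcome. It is nonincreasing in $t$. Logarithms are natural.

\subsection{Deterministic Quantum Clique Gossiping}

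We start with an elementary obstruction that applies to every schedule.

\begin{theorem}\label{thm1}
In each of the two settings there is a pure initial state such that, for every schedule and every $t$,
\[
\tfrac12\|\rho(t)-\bar\rho\|_1\geq1-\sqrt{k^t(n+1)^q\,q^{-n}} .
\]
\end{theorem}

Thus about $n\log q/\log k$ steps are always needed. This includes the schedules of \cite[Theorem 2]{LLWQ}, which equalize the reduced states in finite time. The proof is a counting argument of the kind familiar from state randomization, where a reference system also doubles the cost \cite{HLSW}. A reference system plays a similar role in identifying an unknown permutation \cite{HHH}.

\subsection{Random Quantum Clique Gossiping}

From now on the $\bm\pi(t)$ are independent uniform $k$-cycles. Each $\mathsf M_t$ is an orthogonal projection, so the mean-square error matrix of \cite{LLWQ} is $M=\E\,\mathsf M_t$. Let $\nu_\ast$ be its largest eigenvalue on the orthogonal complement of the permutation-invariant operators. Let
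\[
\nu=\frac{n-k}{n-1}
\]
be the rate of the reduced states.

\begin{theorem}\label{thm2}
Every initial state satisfies $\E\|\rho(t)-\bar\rho\|_2^2\leq\nu_\ast^t\|\rho(0)-\bar\rho\|_2^2$, and the following hold.

\noindent(i) If $2\leq k\leq n-2$, then $\nu_\ast=\nu$.

\noindent(ii) If $k=n-1$, then $\nu<\nu_\ast\leq2/n$.

\noindent(iii) If $k\in\{n-1,n\}$, then $1/k\leq\nu_\ast\leq1/k+13/k^2$.

\noindent In particular, $\nu_\ast$ is strictly decreasing in $k$ for $2\leq k\leq n-1$.
\end{theorem}

The limit is $\bar\rho$ for both parities of $k$, so the two limits in \cite[Theorem 4]{LLWQ} coincide. Once $M$ is expressed through characters, part (i) can be deduced from Parzanchevski and Puder \cite{PP} when $n$ is sufficiently large, and from Li, Xia and Zhou \cite{LXZ} when $k$ is prime and $n\geq7$. Our proof covers all $n$ and $k$ in the stated range, and supplies an estimate needed for the next theorem.

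For qubits without a reference system, Theorem \ref{thm2} and the inequality $\|\cdot\|_1\leq2^{n/2}\|\cdot\|_2$ give convergence in trace distance within $\mathcal O(n^2/k)$ steps. To state the true time, define
\[
D_q(t)=\sup_{\rho(0)}\E\,\tfrac12\|\rho(t)-\bar\rho\|_1,\qquad T_q(\varepsilon)=\min\{t:D_q(t)\leq\varepsilon\}.
\]
The supremum runs over states on $\mathcal H$ if $q=d$, and over all $\mathcal R$ and all states on $\mathcal H\otimes\mathcal R$ if $q=d^2$. As in \cite{LLWQ}, the initial state is fixed before the schedule is drawn. The following is our main result.

\begin{theorem}\label{thm3}
For every $\varepsilon\in(0,1)$ there is a constant $C=C(d,\varepsilon)$ such that, for all $n>d^2$, all $2\leq k\leq n$ and $q\in\{d,d^2\}$,
\[
\big|T_q(\varepsilon)-t_\ast\big|\leq C\,\frac nk,\qquad\text{where}\quad
t_\ast=\max\Big\{\frac{n\log n}{k-1},\ \frac{n\log q}{\log k}\Big\}.
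\]
\end{theorem}

Since $n/k\leq t_\ast/\log n$, there is cutoff for every sequence of clique sizes. The two terms of $t_\ast$ are equal at
\[
k_c=(1+o(1))\,\frac{\log n\,\log\log n}{\log q}.
\]
Below $k_c$, cliques are asymptotically $k-1$ times as fast as pairs. Above $k_c$, the time decreases only as $1/\log k$, although the rate $\nu_\ast$ keeps improving. In this second regime Theorem \ref{thm1} shows that random scheduling is optimal up to $\mathcal O(n/k)$ steps.

The theorem also identifies the effect of entanglement. For $q=d$ our lower bounds use computational basis states, so entanglement among the nodes adds at most $\mathcal O(n/k)$ steps to the worst case. Entanglement with an outside system has no first-order effect for small cliques and doubles the time for large ones.

An observer who does not know the schedule sees the state $\E\rho(t)=M^t\rho(0)$. Let $\overline T_q(\varepsilon)$ be the first $t$ at which $\sup_{\rho(0)}\frac12\|\E\rho(t)-\bar\rho\|_1\leq\varepsilon$. For $q=d^2$ this supremum is half the diamond-norm distance between $M^t$ and the symmetrizing channel.

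\begin{theorem}\label{thm4}
For every $\varepsilon\in(0,1)$ there is $C=C(d,\varepsilon)$ such that, for $2\leq k\leq\log n$ and $q\in\{d,d^2\}$,
\[
\Big|\overline T_q(\varepsilon)-\frac{n\log n}{2(k-1)}\Big|\leq C\,\frac nk .
\]
\end{theorem}

For $k=2$ the underlying permutation performs a lazy random transposition walk, which needs about $n\log n$ steps to mix \cite{DS81}. The channel converges in half that time, which is the time needed by classical bits in the Bernoulli--Laplace model \cite{DS87}.

\subsection{Examples}

\subsubsection{Five Qubits}

The eigenvalues of $M$ are indexed by partitions of $n$. For the five-qubit network of \cite{LLWQ}, formula (\ref{theta}) below gives all the nontrivial ones:
\[
\begin{array}{c|ccccc|c}
&(4,1)&(3,2)&(3,1,1)&(2,2,1)&(2,1,1,1)&\nu_\ast\\\hline
k=2&3/4&3/5&1/2&2/5&1/4&3/4\\
k=3&1/2&1/5&1/3&1/5&1/2&1/2\\
k=4&1/4&1/5&1/6&2/5&1/4&2/5
\end{array}
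\]
The loss of monotonicity reported in \cite{LLWQ} is therefore not a property of $\nu_\ast$. It does occur for special initial states, for instance when $\rho(0)-\bar\rho$ lies in the component $(2,2,1)$.

\subsubsection{Two Overlapping Cliques}

The equality in Theorem \ref{thm2}(i) can fail for other clique distributions. Choose between $g=(1\,2\,3)$ and $g'=(3\,4\,5)$ with equal probability. On the reduced states, the nontrivial eigenvalues of the mean update are $1/2$, $1/2$, $1/6$ and $5/6$.

The operators on five qubits also contain the three-dimensional icosahedral representation of the alternating group, inside the component $(3,1,1)$. There the two updates are rank-one projections $P$ and $P'$. The character vanishes on $3$-cycles, and it takes each of the values $(1\pm\sqrt5)/2$ twice on the four $5$-cycles $g^{\pm1}g'^{\pm1}$. Hence $\Tr PP'=5/9$, and $(P+P')/2$ has the eigenvalue $(3+\sqrt5)/6>5/6$.

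\section{Methods}

We use the standard representation theory of the symmetric group \cite{JK}. For a partition $\lambda$, let $V_\lambda$, $\chi_\lambda$ and $f^\lambda$ be the irreducible representation, its character and its dimension. Let $f^{\lambda/\mu}$ count the standard tableaux of skew shape $\lambda/\mu$, and let $(a)_j=a(a-1)\cdots(a-j+1)$.

\subsection{Proof of Theorem \ref{thm1}}

If $\rho(0)$ is pure, then $\rho(t)$ has rank at most $k^t$. Let $P$ project onto its support. By the Cauchy--Schwarz inequality,
\[
\tfrac12\|\rho(t)-\bar\rho\|_1\geq1-\Tr P\bar\rho\geq1-\sqrt{k^t\Tr\bar\rho^2}.
\]
It suffices to find a pure state with $\Tr\bar\rho^2\leq(n+1)^qq^{-n}$.

The $d^n$ basis words form at most $(n+1)^d$ orbits under $S_n$. For $q=d$, take a word in a largest orbit; then $\bar\rho$ is uniform on that orbit. For $q=d^2$, take a maximally entangled state of $\mathcal H$ and a copy of $\mathcal H$. Then
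\[
\Tr\bar\rho^2=d^{-2n}\,\frac1{n!}\sum_\pi(\Tr_{\mathcal H}U_\pi)^2 .
\]
By Burnside's lemma, the average counts the orbits on pairs of words, and there are at most $(n+1)^{d^2}$ of these. \qed

\subsection{Proof of Theorem \ref{thm2}}

Put $\gamma=(1\,2\cdots k)$. For a partition $\lambda$ of any integer at least $k$, define
\begin{equation}\label{theta}
\theta_\lambda=\frac1k\sum_{\tau=1}^k\frac{\chi_\lambda(\gamma^\tau)}{f^\lambda}
=\frac{\dim\{v\in V_\lambda:\gamma v=v\}}{f^\lambda}.
\end{equation}
The branching rule writes this as a convex combination:
\begin{equation}\label{branch}
\theta_\lambda=\sum_{\mu\vdash j}\frac{f^\mu f^{\lambda/\mu}}{f^\lambda}\,\theta_\mu\qquad(k\leq j\leq|\lambda|).
\end{equation}

The group $S_n$ acts on operators by conjugation. Let $\Pi_\lambda$ be the isotypic projections of this action. Since $\mathrm{End}(\mathcal H)\cong(\mathbb C^{d^2})^{\otimes n}$, Schur--Weyl duality shows that $\Pi_\lambda\neq0$ exactly when $\lambda$ has at most $d^2$ rows. A reference system changes only the multiplicities. In particular, $(1^n)$ does not occur.

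The operator $M$ comes from a central element of the group algebra, so $M=\sum_\lambda\theta_\lambda\Pi_\lambda$. Each $\mathsf M_t$ commutes with $\Pi_\lambda$ and satisfies $\E\|\mathsf M_tY\|_2^2=\langle Y,MY\rangle$ for fixed $Y$. Hence, for any operator $X$,
\begin{equation}\label{msq}
\E\big\|\mathsf M_{t-1}\cdots\mathsf M_0X-\Pi_{(n)}X\big\|_2^2=\sum_{\lambda\neq(n)}\theta_\lambda^t\,\|\Pi_\lambda X\|_2^2 .
\end{equation}
This proves the first assertion. Moreover, $\nu_\ast$ is the largest $\theta_\lambda$ over $\lambda\neq(n)$ with at most $d^2$ rows.

We begin with partitions of $k$ itself. The use of the Fomin--Lulov bound for this purpose follows Swanson \cite{Swanson}, who obtained estimates for partitions of large dimension.

\begin{lemma}\label{lem1}
Let $\mu\vdash k$ with $\mu\neq(k),(1^k)$. Then $\theta_\mu\leq1/k+13/k^2$. Moreover, $\theta_\mu\leq2/(k+1)$, except that $\theta_{(2,2)}=1/2$ and $\theta_{(2,2,2)}=2/5$.
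\end{lemma}

\begin{proof}
Write $f=f^\mu$ and $\theta_\mu=(1+E/f)/k$, where
\[
E=\sum_{m\mid k,\ m>1}\phi(m)\,\chi_\mu(m^{k/m}).
\]
Here $\phi$ is Euler's function and $m^{k/m}$ denotes a cycle type. We show that $E/f\leq(k-1)/(k+1)$ outside the two exceptions, and that $E/f\leq12/k$ for $k\geq15$. This suffices, since $2/(k+1)\leq1/k+13/k^2$ for $k\leq14$ and both exceptions satisfy the first bound of the lemma.

If $\mu$ or its conjugate is $(k-1,1)$, then $\gamma$ has simple eigenvalues on $V_\mu$, and $\theta_\mu\leq1/(k-1)$ gives both claims. Together with $\theta_{(2,2)}=1/2$, this settles $k\leq4$.

Let $k\geq5$. On a permutation with no fixed points and $c_2$ two-cycles, the characters of $(k-2,2)$ and $(k-2,1,1)$ are $c_2$ and $1-c_2$. For these partitions and their conjugates we get $E\leq k/2$ and $E\leq k-1$, respectively. Their dimensions are $k(k-3)/2$ and $(k-1)(k-2)/2$. Thus $E/f\leq2/(k-2)$, which is enough.

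Call the remaining partitions \emph{deep}. We use two published facts. First, for $k=ms$,
\begin{equation}\label{FL}
|\chi_\mu(m^s)|\leq s!\qquad\text{and}\qquad|\chi_\mu(m^s)|\leq s!\,m^s(f/k!)^{1/m}.
\end{equation}
The first inequality follows from the hook formula \cite[2.7.32]{JK}, and the second is \cite[Theorem 1.1]{FL}. Second, by Rasala \cite{Rasala}, for $k\geq9$ every partition other than $(k)$, $(k-1,1)$ and their conjugates has $f\geq k(k-3)/2$, and for $k\geq15$ every deep partition has $f\geq k(k-1)(k-5)/6$.

Suppose that $\mu$ is deep and $k\geq15$, so that $f\geq k^3/10$. Insert $s!\leq e\sqrt s(s/e)^s$ and $k!\geq\sqrt{2\pi k}(k/e)^k$ in (\ref{FL}). This gives
\[
\frac{|\chi_\mu(m^{k/m})|}f\leq b_m:=\frac{10e}{\sqrt m\,k^{5/2}}\Big(\frac{k^{5/2}}{25}\Big)^{1/m}.
\]
The $b_m$ decrease with $m$, and $b_2\leq2/k$, $b_3\leq0.9/k$, $b_5\leq6.4/k^2$. Therefore
\[
E/f\leq b_2+4b_3+kb_5\leq12/k\leq(k-1)/(k+1).
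\]

It remains to treat deep partitions with $6\leq k\leq14$. If $k$ is prime, then $E\leq k-1$, and $E=0$ unless $\mu$ is a hook. A deep hook has $f\geq\binom{k-1}3\geq k+1$, as required.

For $k=6$ the deep partitions are $(3,3)$, $(3,2,1)$ and $(2,2,2)$, with $\theta_\mu=1/5$, $2/16$ and $2/5$. For $k=8$, the partitions $(4,4)$ and $(2^4)$ have $\theta_\mu=3/14<2/9$, and all other deep partitions have $f\geq28$. These values are read from the character tables in \cite{JK}.

For $k=12$ every deep partition has $f\geq70$. Indeed, by branching and Rasala's first bound, a diagram with at least two corners has $f\geq2\cdot44$. A rectangle contains two diagrams of size $10$, which gives $f\geq2\cdot35$.

Now apply the second inequality of (\ref{FL}) when $m=2$ or $(k,m)=(12,3)$, and the first otherwise:
\[
\begin{array}{c|c|c|c}
k&\text{upper bound on }E&\text{lower bound on }f&\text{upper bound on }E/f\\\hline
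8&2\sqrt f+8&28&0.67\\
9&18&27&0.67\\
10&2.1\sqrt f+12&35&0.70\\
12&2.11\sqrt f+5f^{1/3}+20&70&0.84\\
14&2.2\sqrt f+18&77&0.49
\end{array}
\]
Each entry in the last column is below $(k-1)/(k+1)$.
\end{proof}

We next use induction along the branching rule, as in \cite{PP,LXZ}, to show that
\begin{equation}\label{ind}
\theta_\lambda\leq\max\Big\{\frac2{k+1},\frac{j-k}{j-1}\Big\}\qquad
\text{for }\lambda\vdash j,\quad j\geq k+1,\quad\lambda\neq(j),(1^j).
\end{equation}
Counting the orbits of $\gamma$ gives $\theta_{(j-1,1)}=(j-k)/(j-1)$. The conjugate partition has the same value for odd $k$, and the value $1/(j-1)$ for even $k$. For any other $\lambda$, deleting a box never leaves a single row or column. So (\ref{branch}) gives the induction step.

For $j=k+1$, the same argument and Lemma \ref{lem1} cover every $\lambda$ that contains no exceptional partition of $k$. The remaining cases are
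\[
k=4:\quad\theta_{(3,2)}=\tfrac15,\quad\theta_{(2,2,1)}=\tfrac25;\qquad
k=6:\quad\theta_{(3,2,2)}=\tfrac4{21},\quad\theta_{(2,2,2,1)}=\tfrac3{14}.
\]
To obtain these by branching, note that the fixed spaces in $(3,1)$, $(2,2)$, $(2,1,1)$ have dimensions $0,1,1$, and those in $(3,2,1)$, $(2,2,2)$, $(2,2,1,1)$ have dimensions $2,2,1$. This proves (\ref{ind}).

For $j=n\geq k+2$, the right side of (\ref{ind}) is $\nu=\theta_{(n-1,1)}$, which proves (i). For $j=n=k+1$ it is $2/n$, the upper bound in (ii). The upper bound in (iii) follows from Lemma \ref{lem1} and (\ref{branch}), since $(k,1)$ and its conjugate have $\theta_\lambda=1/k$.

For the lower bound in (ii), recall that $\chi_{(n-3,2,1)}=c_1(c_1-2)(c_1-4)/3-c_3$, where $c_i$ counts $i$-cycles. When $k=n-1\geq4$, its sum over the nonidentity powers of $\gamma$ is at least $k-1-2k/3>0$. Hence $\nu_\ast>1/k=\nu$. When $k=n$, the character of $(n-2,2)$ is nonnegative on the powers of $\gamma$, so $\nu_\ast\geq1/k$. \qed

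\subsection{Proof of Theorem \ref{thm3}}

Set $r=d^2$. All partitions $\lambda\vdash n$ that contribute have at most $r$ rows. The \emph{level} of $\lambda$ is $\ell=n-\lambda_1$, and $\hat\lambda\vdash\ell$ denotes $\lambda$ without its first row. We write
\[
x=\ell/n,\qquad y=(k-1)x .
\]
Constants depend only on $d$ unless stated otherwise.

\subsubsection{The Weight of Each Level}

For a function $h$ on $S_n$ and a subgroup $G$, put $\|h\|_G^2=|G|^{-1}\sum_{\pi\in G}|h(\pi)|^2$. Let $\mathrm{fix}(\pi)$ be the number of fixed points of $\pi$.

\begin{lemma}\label{lem2}
Let $h$ be a linear combination of matrix coefficients of representations $V_\mu$ with at most $d$ rows. Then, for $0\leq\ell<n$,
\[
\frac1{n!}\sum_{\pi}(\mathrm{fix}(\pi))_\ell\,|h(\pi)|^2\leq d^{2\ell}\|h\|_{S_n}^2 .
\]
\end{lemma}

\begin{proof}
Write $h(\pi)=\sum_\mu\Tr(A_\mu R_\mu(\pi))$, where $R_\mu$ is the unitary action on $V_\mu$. Schur orthogonality gives $\|h\|_{S_n}^2=\sum_\mu\|A_\mu\|_2^2/f^\mu$.

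Let $G_i$ be the stabilizer of $i$. For $\kappa$ obtained from $\mu$ by deleting a box, let $Q^i_{\mu\kappa}$ project $V_\mu$ onto its unique $G_i$-subrepresentation of type $\kappa$. On $G_i$, the function $h$ is the sum over $(\mu,\kappa)$ of the functions
\[
\pi\mapsto\Tr\big(Q^i_{\mu\kappa}A_\mu Q^i_{\mu\kappa}R_\mu(\pi)\big).
\]
Such a function has squared norm at most $\|Q^i_{\mu\kappa}A_\mu\|_2^2/f^\kappa$. Functions with different $\kappa$ are orthogonal, and each $\kappa$ arises from at most $d$ partitions $\mu$. By Cauchy--Schwarz,
\[
\|h\|_{G_i}^2\leq d\sum_{\mu,\kappa}\|Q^i_{\mu\kappa}A_\mu\|_2^2/f^\kappa .
\]
The average $\frac1n\sum_iQ^i_{\mu\kappa}$ commutes with $S_n$, so it equals $(f^\kappa/f^\mu)I$. Each $\mu$ has at most $d$ removable boxes. Hence
\[
\frac1n\sum_i\|h\|_{G_i}^2\leq d^2\|h\|_{S_n}^2 .
\]
The restriction of $h$ to $G_i$ again involves only diagrams with at most $d$ rows, so we may iterate. After $\ell$ steps the left side is the average of $\|h\|_G^2$ over the stabilizers $G$ of ordered $\ell$-tuples of distinct points. This average is the left side of the lemma.
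\end{proof}

We apply this to the quantum $\chi^2$-divergence of Temme et al.\ \cite{Temme}.

\begin{lemma}\label{lem3}
For each pure initial state there are numbers $a_\lambda\geq0$, vanishing when $\lambda$ has more than $r$ rows, such that
\begin{equation}\label{weights}
\sum_\lambda a_\lambda\leq q^n,\qquad\sum_{\lambda\text{ of level }\ell}a_\lambda\leq\binom n\ell r^\ell,
\end{equation}
and such that $\Sigma(t):=\sum_{\lambda\neq(n)}a_\lambda\theta_\lambda^t$ satisfies
\begin{equation}\label{chi}
\E\|\rho(t)-\bar\rho\|_1^2\leq\Sigma(t),\qquad\|\E\rho(t)-\bar\rho\|_1^2\leq\Sigma(2t).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(0)=|\psi\rangle\langle\psi|$. The support of $\bar\rho$ is spanned by the vectors $U_\pi\psi$, and we take inverse powers of $\bar\rho$ on this support. Its dimension is at most $q^n$. This is clear for $q=d$; for $q=d^2$ it holds because the $U_\pi$ span a space of dimension at most $\dim\mathrm{End}(\mathcal H)$.

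Put $v=\bar\rho^{-1/4}\psi$, $X=|v\rangle\langle v|$ and $a_\lambda=\|\Pi_\lambda X\|_2^2$. Since $\bar\rho$ commutes with every $U_\pi$, we have $\Pi_{(n)}X=\bar\rho^{1/2}$ and
\[
\rho(t)-\bar\rho=\bar\rho^{1/4}\big(\mathsf M_{t-1}\cdots\mathsf M_0X-\Pi_{(n)}X\big)\bar\rho^{1/4}.
\]
H\"older's inequality gives $\|\bar\rho^{1/4}Y\bar\rho^{1/4}\|_1\leq\|Y\|_2$. The two bounds in (\ref{chi}) now follow from (\ref{msq}) and from $M^t=\sum_\lambda\theta_\lambda^t\Pi_\lambda$, respectively. Also,
\[
\sum_\lambda a_\lambda=\langle\psi|\bar\rho^{-1/2}|\psi\rangle^2=(\Tr\bar\rho^{1/2})^2\leq\operatorname{rank}\bar\rho\leq q^n .
\]

Finally, let $h(\pi)=\langle v|U_\pi|v\rangle$. By Schur--Weyl duality on $\mathcal H$, Lemma \ref{lem2} applies to $h$. The character formula for $\Pi_\lambda$ gives
\[
a_\lambda=\frac{f^\lambda}{n!}\sum_\pi\chi_\lambda(\pi)|h(\pi)|^2 .
\]
In particular, $\|h\|_{S_n}^2=a_{(n)}=\Tr\bar\rho=1$. The function $(\mathrm{fix})_\ell$ is the permutation character on ordered $\ell$-tuples, so it equals $\sum_\lambda f^{\lambda/(n-\ell)}\chi_\lambda$. Lemma \ref{lem2} therefore reads
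\[
\sum_\lambda\frac{f^{\lambda/(n-\ell)}}{f^\lambda}\,a_\lambda\leq r^\ell .
\]
All terms are nonnegative. For $\lambda$ of level $\ell$ we have $f^{\lambda/(n-\ell)}=f^{\hat\lambda}\geq f^\lambda/\binom n\ell$, which completes the proof of (\ref{weights}).
\end{proof}

\subsubsection{The Eigenvalues of Each Level}

\begin{lemma}\label{lem4}
There is a constant $C_1$ such that every $\lambda\neq(n)$ with at most $r$ rows satisfies the following.

\noindent(a) If $x\leq1/3$, then $\theta_\lambda\leq e^{-y}+C_1\min\{y^2,1\}/k$.

\noindent(b) $\theta_\lambda\leq1/k+r^2/k^2+(k+1)^r(1-x)^k$.

\noindent(c) $\theta_\lambda\leq1-x/r^k+\mathcal O(1/n)$, with an implied constant depending on $k$ and $d$.
\end{lemma}

\begin{proof}
Choose a uniform standard tableau of shape $\lambda$. Let $\mu$ be the shape occupied by $1,\dots,k$, and let $N=k-\mu_1$. By (\ref{branch}), $\theta_\lambda=\E\theta_\mu$. We have $\theta_\mu=1$ if $N=0$, and $\theta_\mu=0$ if $N=1$. If $N\geq2$, then $\theta_\mu\leq1/k+r^2/k^2$; this is trivial for $k\leq r$ and follows from Lemma \ref{lem1} for $k>r$. Thus
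\begin{equation}\label{N}
\theta_\lambda\leq\Prob(N=0)+\Big(\frac1k+\frac{r^2}{k^2}\Big)\Prob(N\geq2),\qquad\theta_\lambda\leq1-\Prob(N=1).
\end{equation}

(a) Take a standard tableau of shape $(n-\ell,\ell)$ and rearrange its second row according to a standard tableau of shape $\hat\lambda$. The $j$th entry of the new second row is at least the $j$th entry of the old one, so the result is standard of shape $\lambda$. This map is injective. Hence
\[
\frac{f^\lambda}{f^{\hat\lambda}}\geq f^{(n-\ell,\ell)}=\binom n\ell\frac{n-2\ell+1}{n-\ell+1}\geq\binom n\ell\frac{1-2x}{1-x}.
\]
A given set of entries outside the first row occurs in at most $f^{\hat\lambda}$ tableaux. The law of this set is therefore at most $(1-x)/(1-2x)\leq2$ times the uniform law on $\ell$-subsets. Consequently,
\[
\Prob(N=0)\leq\frac{(1-x)^{k+1}}{1-2x}\leq e^{-y}(1+3x^2),\qquad
\Prob(N\geq2)\leq2\binom k2x^2\leq2y^2 .
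\]
Since $x^2e^{-y}\leq2\min\{y^2,1\}/k$, part (a) follows from (\ref{N}).

(b) Okounkov and Olshanski \cite[(0.8), (0.14)]{OO} proved that $f^{\lambda/\mu}/f^\lambda=s^\ast_\mu(\lambda)/(n)_k$ for $\mu\vdash k$. Here $s^\ast_\mu$ is a polynomial of degree $k$ whose top homogeneous part is the Schur polynomial $s_\mu$, and
\[
s^\ast_{(k)}(\lambda)=\sum_{1\leq i_1\leq\dots\leq i_k\leq r}(\lambda_{i_1}-k+1)(\lambda_{i_2}-k+2)\cdots\lambda_{i_k}.
\]
Read from right to left, the factors of a summand are integers that start nonnegative and drop by at most one at each step. So the summand either vanishes or has only positive factors, and in both cases it is at most $(\lambda_1)_k$. There are at most $(k+1)^r$ summands. Thus $\Prob(N=0)\leq(k+1)^r(1-x)^k$, and (\ref{N}) gives (b).

(c) The same formula gives $\Prob(N=1)\geq s_{(k-1,1)}(\lambda/n)-\mathcal O(1/n)$. Now use
\[
s_{(k-1,1)}(\lambda/n)\geq(\lambda_1/n)^{k-1}(\lambda_2/n)\geq x/r^k. \qedhere
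\]
\end{proof}

\subsubsection{The Upper Bound}

We prove that there are constants $C$ and $c_0$ such that, for $c\geq c_0$,
\begin{equation}\label{goal}
\Sigma(t)\leq Ce^{-c/2}+o(1)\qquad\text{whenever}\quad t\geq t_\ast+\frac{cn}{k-1}.
\end{equation}
The error tends to zero as $n\to\infty$, uniformly in $k$, $t$ and the pure initial state.

Put $C_2=eC_1$ and $C_3=r^2+1$. Choose $x_0\leq\min\{1/3,1/(2C_2)\}$ so small that
\[
\sum_{\ell\leq x_0n}\binom n\ell r^\ell\leq(er/x_0)^{x_0n}\leq2^{n/8}.
\]
Then choose $K\geq3$ so that the following hold for all $k\geq K$ and $y\geq1$:
\begin{gather}
e^{-y}+C_1/k\leq\exp\big(-\tfrac14\min\{y,\log k\}\big),\qquad
\frac{(k-1)\log2}{\log k}\geq8\log(erk),\label{K1}\\
(k+1)^r(1-x_0)^k\leq k^{-2},\qquad\log k-C_3/k\geq1.\label{K2}
\end{gather}
Let $u=(k-1)t/n$, so that $yt=\ell u$ and $u\geq\log n+c$. We divide the terms of $\Sigma(t)$ into four classes and use (\ref{weights}) in each.

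\emph{Class 1: $x\leq x_0$ and $y\leq1$.} Lemma \ref{lem4}(a) and $y/k\leq x$ give $\theta_\lambda\leq e^{-y(1-C_2x)}$. Level $\ell$ contributes at most
\[
\Big(\frac{ern}\ell\Big)^\ell e^{-\ell(1-C_2x)(\log n+c)}\leq\Big(er\,\frac{n^{C_2x}}\ell\,e^{-c/2}\Big)^\ell .
\]
If $\ell\leq\sqrt n$, then $n^{C_2x}\leq e^{C_2}$. Otherwise $n^{C_2x}\leq\sqrt n\leq\ell$. For large $c_0$, the sum over $\ell\geq1$ is therefore $\mathcal O(e^{-c/2})$.

\emph{Class 2: the remaining terms when $k<K$.} Here $x\geq\min\{x_0,1/K\}$. By Lemma \ref{lem4}(c), $\theta_\lambda\leq1-\delta$ for a constant $\delta>0$ and all large $n$. These terms total at most $q^n(1-\delta)^{(n\log n)/K}=o(1)$.

\emph{Class 3: $k\geq K$, $x\leq x_0$ and $y>1$.} We use Lemma \ref{lem4}(a) and (\ref{K1}). If $y\geq\log k$, then $\theta_\lambda^t\leq k^{-t/4}\leq2^{-n/4}$, so these terms total at most $2^{-n/8}$. If $1<y<\log k$, then $n/\ell<k$. Also $t\geq n\log2/\log k$ gives $u\geq8\log(erk)$. Level $\ell$ thus contributes at most
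\[
(erk)^\ell e^{-\ell u/4}\leq e^{-\ell u/8}\leq n^{-\ell/8},
\]
and the sum over $\ell\geq1$ is $o(1)$.

\emph{Class 4: $k\geq K$ and $x>x_0$.} Lemma \ref{lem4}(b) and (\ref{K2}) give $\theta_\lambda\leq k^{-1}e^{C_3/k}$. Since $t\geq n\log q/\log k+cn/k$, these terms total at most
\[
q^ne^{-t(\log k-C_3/k)}\leq\exp\Big(-(c-C_3\log q)\frac nk\Big)\leq e^{-c/2},
\]
provided that $c_0\geq2C_3\log r$.

This proves (\ref{goal}). By convexity, pure initial states suffice in the definition of $D_q$. So (\ref{chi}) gives the upper bound of the theorem for all $n\geq n_0(d,\varepsilon)$. The finitely many remaining pairs $(n,k)$ are absorbed in the constant, because $\Sigma(t)\leq q^n\nu_\ast^t$ and $\nu_\ast<1$.

\subsubsection{The Lower Bound}

Theorem \ref{thm1} gives
\[
T_q(\varepsilon)\geq\frac{n\log q-q\log(n+1)+2\log(1-\varepsilon)}{\log k}.
\]
Since $\log n/\log k\leq2n/k$, this is $n\log q/\log k-\mathcal O(n/k)$, with a constant depending on $d$ and $\varepsilon$.

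It remains to treat the case where the first term of $t_\ast$ is the larger. Then $k=\mathcal O(\log^2n)$, and we may assume that $n$ is large. We use Wilson's second moment method \cite{Wilson}, with a statistic that depends on the schedule.

Start from a basis word with $\lfloor n/2\rfloor$ ones and zeros elsewhere. Subtract the mean from each letter to get a vector $\eta(0)$. It has zero sum and entries in $[-1,1]$, and $L:=\|\eta(0)\|^2$ lies in $[n/5,n/4]$. Obtain $\eta(t+1)$ by applying $\bm\pi(t)^{\tau_t}$ to $\eta(t)$, where the $\tau_t$ are independent and uniform on $\{1,\dots,k\}$. Given the schedule, $\rho(t)$ is the diagonal state describing the law of $\eta(t)$.

Let $z(t)$ be the mean of $\eta(t)$ given the schedule. Then $z(t+1)=W_tz(t)$, where the projection $W_t$ averages over the support $B$ of $\bm\pi(t)$. On zero-sum vectors $\E W_t=\nu I$, so $\E\|z(t)\|^2=L\nu^t$.

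Put $Z_t=\langle z(t),\eta(t)\rangle$. Since $z(t+1)$ is constant on $B$,
\[
Z_{t+1}=\langle W_tz(t),\eta(t)\rangle
=Z_t-\sum_{i\in B}z_i(t)\eta_i(t)+\Big(\frac1k\sum_{i\in B}\eta_i(t)\Big)\sum_{i\in B}z_i(t).
\]
Given the past, $Z_{t+1}$ has mean $\nu Z_t$, and so $\E Z_t=L\nu^t$. For any fixed vector $w$, the variance formula for sampling without replacement gives $\Var\sum_{i\in B}w_i\leq(k/n)\nu\|w\|^2$. Since $|\eta_i(t)|\leq1$ and $z(t)$ has zero sum, the conditional variance of $Z_{t+1}$ is at most $4(k/n)\nu\|z(t)\|^2$. Hence
\[
\Var Z_{t+1}\leq\nu^2\Var Z_t+4(k/n)L\nu^{t+1}.
\]
As $k/n\leq2(1-\nu)$, induction yields $\Var Z_t\leq8L\nu^t$.

The state $\bar\rho$ describes a uniform rearrangement $\eta'$ of $\eta(0)$, independent of the schedule. It satisfies
\[
\E\langle z(t),\eta'\rangle^2=\frac L{n-1}\,\E\|z(t)\|^2\leq L\nu^t .
\]
Now measure in the computational basis, and test whether the centered outcome has inner product at least $L\nu^t/2$ with $z(t)$. Chebyshev's inequality gives
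\[
D_q(t)\geq1-\frac{36}{L\nu^t}\geq1-\frac{180}{n\nu^t}.
\]
Since $-\log\nu\leq(k-1)/(n-k)$, we conclude that
\[
T_q(\varepsilon)\geq\frac{n-k}{k-1}\Big(\log n-\log\frac{180}{1-\varepsilon}\Big)
=\frac{n\log n}{k-1}-\mathcal O\Big(\log n+\frac nk\Big).
\]
In the present case $\log n=\mathcal O(n/k)$, which completes the proof. \qed

\subsection{Proof of Theorem \ref{thm4}}

We may again assume that $n$ is large. For $k\leq\log n$ we then have $t_\ast=n\log n/(k-1)$. The upper bound follows from (\ref{goal}) and the second inequality in (\ref{chi}).

For the lower bound, use the process $\eta(t)$ above and the statistic $Y_t=\langle s,\eta(t)\rangle$, where $s=\eta(0)$. Given the past, $Y_{t+1}$ has mean $\nu Y_t$, so $\E Y_t=L\nu^t$. Write $\bm\pi(t)=(i_1\,i_2\cdots i_k)$ with a uniform ordered tuple of distinct nodes, and read its indices modulo $k$. Then
\[
Y_{t+1}-Y_t=\sum_{j=1}^k\big(s_{i_{j+\tau_t}}-s_{i_j}\big)\eta_{i_j}(t).
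\]
Condition on the past and on a value $\tau_t\neq k$. Each summand is bounded by $2$ and shares a node with at most two others. Two summands with no common node have covariance $\mathcal O(1/n)$, because their pairs of nodes are within total variation distance $\mathcal O(1/n)$ of being independent. The variance of the sum is therefore $\mathcal O(k)$.

The conditional mean of the sum is the same for all $\tau_t\neq k$, and its absolute value is at most $2k$. The sum vanishes when $\tau_t=k$, which has probability $1/k$. So the randomness of $\tau_t$ adds at most $4k$ to the variance. It follows that $\Var Y_{t+1}\leq\nu^2\Var Y_t+\mathcal O(k)$, and hence $\Var Y_t=\mathcal O(n)$.

Under $\bar\rho$ the statistic has second moment $L^2/(n-1)\leq n$. Chebyshev's inequality now gives
\[
\tfrac12\|\E\rho(t)-\bar\rho\|_1\geq1-\mathcal O\big(1/(n\nu^{2t})\big).
\]
The final calculation in the proof of Theorem \ref{thm3}, with $2t$ in place of $t$, gives the lower bound. \qed

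\section{Conclusions}

Random quantum clique gossiping symmetrizes a network abruptly, at the larger of the times $n\log n/(k-1)$ and $n\log q/\log k$. The first is the time needed to erase the information held in the reduced states. The second is the time needed to generate the entropy of the symmetrized state. It cannot be read from the mean-square rate, and it is the only term affected by entanglement with an outside system.

Several questions remain. For $k\in\{n-1,n\}$ we have located $\nu_\ast$ only within $13/k^2$, and Theorem \ref{thm4} is restricted to $k\leq\log n$. We have not treated initial states chosen with knowledge of the schedule. Finally, the two-clique example shows that on general interaction graphs the reduced states need not determine the spectral gap.

\end{document}
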